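\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\BA}{\mathbb{A}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\BR}{\mathbb{R}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\CK}{\mathcal{K}}
\newcommand{\WF}{\mathcal{WF}}
\newcommand{\bs}{\backslash}
\newcommand{\lie}[1]{\mathfrak{#1}}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Ad}{Ad}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{examp}[thm]{Example}
\numberwithin{equation}{section}
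\setlist[enumerate]{label=\textnormal{(\roman*)}}

\begin{document}

\title[A closed formula for Fourier coefficients on $\SL_n$]{A closed formula for the Fourier coefficients of automorphic forms on $\SL_n(\BA)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We express every Fourier coefficient of every automorphic form on $\SL_n(\BA)$, for any unipotent subgroup and any character, as one absolutely convergent sum of integrals of Whittaker coefficients. The terms are indexed by sequences of vectors singled out by linear algebra, and we list them for all parabolic subgroups and all nilpotent orbits. Explicit formulas were known for minimal and next-to-minimal representations and for coefficients attached to maximal orbits, while the general case had been treated by recursive algorithms. We also give a combinatorial criterion for the vanishing of parabolic coefficients, and determine which ranks occur on a maximal parabolic subgroup, outside a sharp list of exceptions.
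\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background and motivation}

Let $F$ be a number field with adele ring $\BA$, and fix a non-trivial character $\psi$ of $F\bs\BA$. Let $G=\SL_n$ with $n\ge2$, and let $N$ be the group of upper unitriangular matrices. For a unipotent $F$-subgroup $U$ we give $[U]=U(F)\bs U(\BA)$ volume one. A character $\psi_U$ of $U(\BA)$ that is trivial on $U(F)$ assigns to each automorphic form $\varphi$ the Fourier coefficient
\[
\CF_U(\varphi,\psi_U;g)=\int_{[U]}\varphi(ug)\,\psi_U^{-1}(u)\,du .
\]
The best understood of these are the \emph{Whittaker coefficients}
\[
W_a(\varphi;g)=\int_{[N]}\varphi(xg)\,\psi^{-1}\Bigl(\sum_{i=1}^{n-1}a_ix_{i,i+1}\Bigr)dx,\qquad a\in F^{n-1}.
\]
Integral representations of $L$-functions and instanton expansions in string theory call for other subgroups $U$. One therefore wants a formula for $\CF_U$ in terms of the $W_a$.

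For trivial $U$ and cuspidal $\varphi$ this is the expansion of Piatetski-Shapiro and Shalika \cite{PS79,S74}. Versions for non-cuspidal forms on $\GL_n$ are given in \cite{JL13} and \cite[\S5]{GGKPSa}. Following \cite{MS12,GKP16}, Ahl\'en, Gustafsson, Kleinschmidt, Liu and Persson \cite{AGKLP} treated minimal and next-to-minimal representations of $\SL_n(\BA)$ with $n\ge5$. They found explicit formulas for the form itself, for its coefficients on maximal parabolic subgroups, and for its coefficients attached to the two smallest non-zero nilpotent orbits. Gourevitch, Gustafsson, Kleinschmidt, Persson and Sahi \cite{GGKPSb} extended the first two of these formulas to minimal and next-to-minimal forms on simply-laced groups.

For arbitrary automorphic forms there are two algorithms. Tsiokos \cite[Theorem 3.1]{T17} reduces any Fourier coefficient on $\GL_n$ to Whittaker coefficients through an inductively defined tree of Fourier expansions, root exchanges and conjugations. The reduction principle of \cite{GGKPSa} applies to coefficients attached to Whittaker pairs on any reductive group. It gives an explicit main term, together with higher terms to which the algorithm must be applied again. The higher terms vanish when the character lies in a maximal orbit of the wave-front set.

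The purpose of this paper is to write down all the terms at once for $\SL_n$, with no restriction on the rank, the representation, the subgroup or the character. We arrange the row-by-row expansion of $\varphi$ so that $N(F)$ permutes its terms, and we prove that it converges absolutely as a whole. Every Fourier coefficient then follows from this one series by a single unfolding, without root exchange.

\subsection{Summary of results}

After a conjugation in $G(F)$ we may assume that $U\subset N$. Let $\lie u$ be its Lie algebra, and let $\lie u^\perp\subset\Mat_n(F)$ be the annihilator of $\lie u$ under the trace form. Every character of $[U]$ has the form
\[
\psi_y(u)=\psi(\tr(y\log u)),\qquad y\in\Mat_n(F),\quad \tr(y[\lie u,\lie u])=0 .
\]

Let $e_1,\dots,e_n$ be the standard basis of $F^n$. The \emph{pivot} of a non-zero vector is the index of its last non-zero coordinate. The pivots of a subspace are those of its non-zero vectors.

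A \emph{path} is a sequence $\xi=(\xi_1,\dots,\xi_{n-1})$ of vectors chosen as follows. Put $v_1=e_1$. Given $v_1,\dots,v_i$, let $V_i$ be their span, and let $Z_i$ be the span of those $e_j$ for which $j$ is not a pivot of $V_i$. Then $F^n=V_i\oplus Z_i$, and we write $p_i$ for the projection onto $Z_i$. Choose any $\xi_i\in Z_i$.
\begin{itemize}
\item If $\xi_i\ne0$, write $\xi_i=a_iv_{i+1}$, where $v_{i+1}$ has entry $1$ at its pivot.
\item If $\xi_i=0$, put $a_i=0$ and let $v_{i+1}$ be the first standard basis vector in $Z_i$.
\end{itemize}
At the end, change the signs of $v_n$ and $a_{n-1}$ if necessary, so that the matrix $\gamma_\xi$ with columns $v_1,\dots,v_n$ has determinant $1$. We write $a(\xi)=(a_1,\dots,a_{n-1})$.

Let $\CP(U,y)$ be the set of paths that satisfy the following for every $i$.
\begin{enumerate}[label=\textnormal{(P\arabic*)}]
\item There is $A\in y+\lie u^\perp$ with $p_j(Av_j)=\xi_j$ for all $j\le i$.
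\item The coordinates of $\xi_i$ vanish at the pivots of the subspace $p_i(\lie u_i\xi_i)$, where $\lie u_i=\{X\in\lie u: XV_j\subset V_j\text{ for }j\le i\}$.
\end{enumerate}
Once the earlier steps have been chosen, (P1) confines $\xi_i$ to a non-empty affine subspace of $Z_i$, and (P2) is checked by Gaussian elimination.

The first theorem applies to all automorphic forms. The wider class of functions in its statement is defined in section~\ref{sec:paths}.

\begin{mainthm}\label{thm:A}
Let $\varphi$ be an automorphic function of uniform moderate growth on $\SL_n(\BA)$. Let $U\subset N$ be any $F$-subgroup and $\psi_y$ any character of $[U]$. Then, with $U_\xi=U\cap\gamma_\xi N\gamma_\xi^{-1}$,
\begin{equation}\label{eq:main}
\CF_U(\varphi,\psi_y;g)=\sum_{\xi\in\CP(U,y)}\ \int_{U_\xi(\BA)\bs U(\BA)}W_{a(\xi)}(\varphi;\gamma_\xi^{-1}ug)\,\psi_y^{-1}(u)\,du .
\end{equation}
The sum of the integrals of the absolute values converges, uniformly for $g$ in compact sets.
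\end{mainthm}

For trivial $U$ all paths occur, and \eqref{eq:main} is an expansion of $\varphi$ itself. Since $W_a(\varphi)$ vanishes for characters outside the wave-front set, this expansion specializes to \cite[Theorem A]{AGKLP} for small representations. In appendix~\ref{app:growth} we show that absolute convergence can fail without a growth condition.

We next solve (P1) and (P2) for the subgroups of main interest. For real numbers $d_1\le\dots\le d_n$ let
\[
U_{\mathbf d}=\{u\in N: u_{ij}=0\text{ for all }i<j\text{ with }d_j-d_i\le1\}.
\]
These groups include the unipotent radicals of all standard parabolic subgroups. Up to conjugation they also include the groups that define the Fourier coefficients attached to nilpotent orbits, for which $-\diag(d_1,\dots,d_n)$ is the neutral element of an $\lie{sl}_2$-triple.

A vector with pivot $j$ is given the \emph{degree} $d_j$, and $\deg0=-\infty$. A vector $v$ is \emph{narrow} if it involves only basis vectors of degree at least $\deg v-1$. It is \emph{homogeneous} if all the basis vectors that it involves have the same degree. The zero vector has both properties.

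\begin{mainthm}\label{thm:B}
Let $U=U_{\mathbf d}$ and let $\psi_y$ be any character of $[U]$.
\begin{enumerate}
\item A path lies in $\CP(U,y)$ if and only if every $\xi_i$ is narrow and
\[
\deg\bigl(\xi_i-p_i(yv_i)\bigr)\le\deg v_i+1 .
\]
\item For $\varphi$ as in theorem~\ref{thm:A},
\[
\CF_U(\varphi,\psi_y;g)=\sum_{\xi\in\CP(U,y)}\ \int_{C_\xi(\BA)}W_{a(\xi)}(\varphi;c\gamma_\xi^{-1}g)\,\psi_y^{-1}(\gamma_\xi c\gamma_\xi^{-1})\,dc .
\]
Here $C_\xi$ is the group of lower unitriangular matrices $c$ such that $c_{ij}=0$ for all $i>j$ with $\deg v_j-\deg v_i\le1$.
\item Let $U$ be the unipotent radical of a standard parabolic subgroup, with $d_j=2k$ for $j$ in the $k$-th block, and choose $y$ so that it maps each block to the next. Then $\CP(U,y)$ is given by the following rule. If $yv_i\notin V_i$, then $\xi_i=p_i(yv_i)$. Otherwise $\xi_i$ is any homogeneous vector in $Z_i$ of degree at most $\deg v_i$.
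\end{enumerate}
\end{mainthm}

The next theorem says that the terms of \eqref{eq:main} cannot cancel, and lists the Whittaker coefficients that occur in the parabolic case. The \emph{type} of $a\in F^{n-1}$ is the composition of $n$ whose proper partial sums are the indices $i$ with $a_i=0$.

Let $U$ and $y$ be as in theorem~\ref{thm:B}(iii), and let $\tilde L$ be the block diagonal subgroup of $\GL_n$. Choose a homogeneous Jordan basis for $y$ and order its chains by the block in which they end. This conjugates $y$ under $\tilde L(F)$ to the following \emph{normal form}:
\[
ye_i=e_{\sigma(i)}\quad(i\in S),\qquad ye_i=0\quad(i\notin S).
\]
Here $S$ meets each block in a terminal segment, possibly empty, and $\sigma$ is strictly increasing and takes each index to the next block. Put $\beta(i)=\sigma(i)$ for $i\in S$. For $i\notin S$ let $\beta(i)$ be the last index in the block of $i$.

Consider the partitions of $\{1,\dots,n\}$ into non-empty sets $I_1,\dots,I_\ell$, numbered by increasing minima, such that
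\begin{enumerate}[label=\textnormal{(\alph*)}]
\item if $i<i'$ are consecutive elements of some $I_j$, then $i'\le\beta(i)$;
\item if $i\in I_j\cap S$, then $\sigma(i)\in I_1\cup\dots\cup I_j$.
\end{enumerate}
Let $\Lambda(y)$ be the set of the resulting compositions $(|I_1|,\dots,|I_\ell|)$.

\begin{mainthm}\label{thm:C}
Let $\varphi$ be an automorphic function on $\SL_n(\BA)$.
\begin{enumerate}
\item For any $U\subset N$ and $\psi_y$, the function $\CF_U(\varphi,\psi_y)$ vanishes identically if and only if $W_{a(\xi)}(\varphi)$ does so for every $\xi\in\CP(U,y)$.
\item Let $U$ be the unipotent radical of a standard parabolic subgroup, and let $y$ be in normal form. Then $\CF_U(\varphi,\psi_{y'})\equiv0$ for all $\tilde L(F)$-conjugates $y'$ of $y$ if and only if $W_a(\varphi)\equiv0$ for all $a$ whose type lies in $\Lambda(y)$.
\end{enumerate}
\end{mainthm}

For $\GL_n$, the analogue of part (i) in terms of the output of the algorithm of \cite{T17} is contained in that paper. We give a direct proof for our index set.

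Finally, let $U_m$ be the unipotent radical of the maximal parabolic subgroup with blocks of sizes $m$ and $n-m$. The \emph{rank} of a character $\psi_y$ of $[U_m]$ is the rank of the lower left block of $y$. In \cite[Theorem B]{AGKLP} the wave-front set gives an upper bound for the ranks that occur. We prove a converse for all automorphic forms. The rank of a partition of $n$ with $\ell$ parts is $n-\ell$. We call a partition \emph{exceptional} for $(m,r)$ if it has the form $[d^{\,n/d}]$ with
\[
r=1\ \text{ and }\ d\mid m,\qquad\text{or}\qquad d=2\ \text{ and }\ m-r\text{ odd}.
\]

\begin{mainthm}\label{thm:D}
Let $1\le r\le\min(m,n-m)$, and let $\varphi$ be an automorphic function on $\SL_n(\BA)$ with wave-front set $\WF(\varphi)$.
\begin{enumerate}
\item Suppose that $\WF(\varphi)$ has a maximal partition that has rank at least $r$ and is not exceptional. Then $\CF_{U_m}(\varphi,\psi_y)\not\equiv0$ for some character $\psi_y$ of rank exactly $r$.
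\item Every exceptional partition is the only maximal partition in the wave-front set of an automorphic form whose coefficients of rank $r$ on $U_m$ all vanish.
\end{enumerate}
\end{mainthm}

Several ingredients have counterparts elsewhere. The flags $(V_i)$ are the Krylov flags of linear algebra. Liu and Prasad \cite{LP26} use cyclic vectors to find a generic Whittaker datum compatible with a given character of a unipotent subgroup, over finite and $p$-adic fields. A $p$-adic criterion related to theorem~\ref{thm:D} is given in \cite{D26}. Over finite fields, Gagnon \cite{G22} decomposes certain induced characters into degenerate Gelfand--Graev characters, using a formula of Alexandersson and Sulzgruber \cite{AS20} for LLT polynomials. That formula suggested the definition of $\Lambda(y)$.

\section{Paths and Fourier coefficients}\label{sec:paths}

An \emph{automorphic function} is a function on $G(F)\bs G(\BA)$ that is smooth at the infinite places and right invariant under an open compact subgroup of $G(\BA_{\mathrm f})$. Let $\|g\|$ be the usual height on $G(\BA)$. The function $\varphi$ has \emph{uniform moderate growth} if there is $C$ such that $|D\varphi(g)|\ll_D\|g\|^C$ for every left invariant differential operator $D$ on $G(F_\infty)$. Automorphic forms have this property \cite[\S I.2]{MW95}. Quotients of adelic unipotent groups carry the quotient measures.

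Let $E_k$ be the span of $e_1,\dots,e_k$. Given a path, write $w(j)$ for the pivot of $v_j$, so that the pivots of $V_i$ are $w(1),\dots,w(i)$. The vectors $v_1,\dots,v_i$ and the standard basis vectors in $Z_i$ form a basis of $F^n$ with distinct pivots. Such a basis contains a basis of each $E_k$. In particular
\begin{equation}\label{eq:proj}
p_i(E_k)=E_k\cap Z_i .
\end{equation}

A \emph{partial path} $\eta=(\xi_1,\dots,\xi_i)$, where $0\le i\le n-1$, determines $v_1,\dots,v_{i+1}$. With $V_0=0$, we attach to it a unipotent group and an affine space:
\begin{align*}
N_\eta&=\{x:(x-1)F^n\subset V_i,\ (x-1)V_j\subset V_{j-1}\text{ for }j\le i\},\\
\CK_\eta&=\{A\in\Mat_n(F):Av_j\equiv\xi_j\bmod V_j\text{ for }j\le i\}.
\end{align*}
In a basis that begins with $v_1,\dots,v_{i+1}$, the group $N_\eta$ consists of the first $i$ rows of the upper unitriangular group. The space $\CK_\eta$ is a coset of $\lie n_\eta^\perp$. Any $A\in\CK_\eta$ defines the same character of $[N_\eta]$, given in that basis by
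\[
\psi_\eta(x)=\psi(\tr(A\log x))=\psi\Bigl(\sum_{j\le i}a_jx_{j,j+1}\Bigr).
\]
We put $\varphi_\eta(g)=\CF_{N_\eta}(\varphi,\psi_\eta;g)$. For the empty path this is $\varphi(g)$. For a full path, $N_\xi=\gamma_\xi N\gamma_\xi^{-1}$ and
\begin{equation}\label{eq:full}
\varphi_\xi(g)=W_{a(\xi)}(\varphi;\gamma_\xi^{-1}g).
\end{equation}

Each matrix $A$ lies in $\CK_\xi$ for exactly one full path $\xi=\xi(A)$, namely the one with $\xi_i=p_i(Av_i)$. We write $a(A)=a(\xi(A))$.

\begin{lem}\label{lem:equiv}
Let $b\in\GL_n(F)$ be upper triangular with diagonal $(t_1,\dots,t_n)$, and let $\eta$ be a partial path of length $i$. Then $b\CK_\eta b^{-1}=\CK_{b\eta}$ for a partial path $b\eta$ of length $i$. Its subspaces are $bV_1,\dots,bV_{i+1}$, and its scalars are $a_jt_{w(j+1)}/t_{w(j)}$. Moreover,
\begin{equation}\label{eq:equiv}
\varphi_{\delta\eta}(g)=\varphi_\eta(\delta^{-1}g),\qquad\delta\in N(F).
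\end{equation}
\end{lem}

\begin{proof}
The flag of $\xi(A)$ has the following description. First, $V_1=E_1$. If $AV_j\not\subset V_j$, then $V_{j+1}=V_j+AV_j$. Otherwise $V_{j+1}=V_j+E_k$, where $k$ is the least index with $E_k\not\subset V_j$. Since $b$ preserves each $E_k$, the flag of $\xi(bAb^{-1})$ is $(bV_j)$.

As $b$ preserves pivots, the new basis satisfies $bv_j\equiv t_{w(j)}v_j'\bmod bV_{j-1}$. This gives the new scalars. In particular, the first $i$ steps of $\xi(bAb^{-1})$ depend only on $b$ and the first $i$ steps of $\xi(A)$. The same holds for $b^{-1}$, so $b\CK_\eta b^{-1}=\CK_{b\eta}$.

Conjugation by $\delta$ therefore carries $(N_\eta,\psi_\eta)$ to $(N_{\delta\eta},\psi_{\delta\eta})$, and \eqref{eq:equiv} follows from the left invariance of $\varphi$.
\end{proof}

Fix $U$ and $y$. We call a path $\xi$ \emph{compatible} if $\psi_\xi=\psi_y$ on $U_\xi(\BA)$. This means that $A-y$ lies in $(\lie u\cap\lie n_\xi)^\perp=\lie u^\perp+\lie n_\xi^\perp$ for $A\in\CK_\xi$. Hence $\xi$ is compatible if and only if $\CK_\xi$ meets $y+\lie u^\perp$, which is condition (P1) for all $i$.

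Condition (P2) comes from the classical cross-section for a unipotent action; compare \cite[\S3.1]{CG90}.

\begin{lem}\label{lem:section}
Let $H$ be a unipotent group with Lie algebra $\lie h$ over a field $k$ of characteristic zero, acting on $k^q$ by upper unitriangular matrices. Call $z\in k^q$ \emph{reduced} if its coordinates vanish at the pivots of $\lie hz$. Then each $H(k)$-orbit contains exactly one reduced vector.
\end{lem}

\begin{proof}
Since $\lie h(hz)=h(\lie hz)$, the set $J$ of pivots of $\lie hz$ is constant on the orbit. Suppose that $j\in J$ and $z_j\ne0$. Choose $X\in\lie h$ such that $Xz$ has pivot $j$, with entry $-z_j$ there. Then $e^Xz$ has $j$-th coordinate zero and the same higher coordinates as $z$. Treating the elements of $J$ in decreasing order gives a reduced vector.

If $z'=e^Xz\ne z$, then $z'-z=(1+X/2+\cdots)Xz$ has the same pivot as $Xz$. This pivot lies in $J$, so $z$ and $z'$ are not both reduced.
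\end{proof}

A reduced vector stays reduced over any extension of $k$, because the pivots of a subspace do not change.

Let $\eta$ have length $i-1$, and let $U_\eta$ be the stabilizer of $V_1,\dots,V_i$ in $U$. For a full path this agrees with the earlier notation, and for the empty path it is $U$. By lemma~\ref{lem:equiv}, $U_\eta(F)$ is the stabilizer of $\eta$ in $U(F)$.

If $i\le n-1$, then $U_\eta$ has Lie algebra $\lie u_i$ and acts on $Z_i\cong F^n/V_i$. By \eqref{eq:proj} the action is upper unitriangular. The stabilizer of $z\in Z_i$ is $U_{(\eta,z)}$. This holds also for $z=0$, because $U_\eta$ fixes the first basis vector of $Z_i$.

\begin{prop}\label{prop:reps}
The set $\CP(U,y)$ contains exactly one path from each $U(F)$-orbit of compatible paths. In particular,
\[
\{a(\xi):\xi\in\CP(U,y)\}=\{a(A):A\in y+\lie u^\perp\}.
\]
\end{prop}

\begin{proof}
Compatibility is preserved by $U(F)$, since $\psi_y$ is a character. Let $\eta$ have length $i-1$, and let $\delta\in U_\eta(F)$ and $A\in\CK_\eta$. Then $\delta^{-1}v_i\in v_i+V_{i-1}$ and $AV_{i-1}\subset V_i$, so $\delta A\delta^{-1}v_i\equiv\delta Av_i\bmod V_i$. Thus $\delta(\eta,z)=(\eta,\delta z)$ for the action on $Z_i$ just described.

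Condition (P2) says that $\xi_i$ is reduced for this action. By lemma~\ref{lem:section} and induction on the length, each $U(F)$-orbit of partial paths contains exactly one that satisfies (P2) at every step. The last assertion holds because $N(F)$ does not change $a(\xi)$.
\end{proof}

We end with two results that are needed for the statements about wave-front sets. A \emph{Whittaker pair} $(s,y)$ in $\lie g=\lie{sl}_n(F)$ consists of a semisimple element $s$ with rational eigenvalues and an element $y$ with $[s,y]=-2y$. Write $\lie g^s_t$ for the eigenspaces of $\operatorname{ad}s$ and $\lie g_y$ for the centralizer of $y$. The coefficient $\CF_{s,y}(\varphi)$ is taken with the character $\psi_y$ along the group with Lie algebra $\lie g^s_{>1}\oplus(\lie g^s_1\cap\lie g_y)$.

The pair is \emph{neutral} if it is part of an $\lie{sl}_2$-triple or is $(0,0)$. The wave-front set $\WF(\varphi)$ consists of the $G(F)$-orbits of those $y$ for which a neutral coefficient $\CF_{s,y}(\varphi)$ is non-zero. Each orbit has a partition, its Jordan type, and partitions are compared in the dominance order.

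\begin{thm}\label{thm:cited}
Let $\varphi$ be an automorphic function and $(s,y)$ a Whittaker pair.
\begin{enumerate}
\item \textnormal{\cite[Theorem C]{GGS17}} If the orbit of $y$ is not in $\WF(\varphi)$, then $\CF_{s,y}(\varphi)\equiv0$.
\item \textnormal{\cite[Theorem B and \S1.2]{GGKPSa}} If the orbit of $y$ is in $\WF(\varphi)$ and its partition is maximal there, then $\CF_{s,y}(\varphi)\not\equiv0$.
\end{enumerate}
\end{thm}

The coefficient $W_a$ belongs to the pair with $s=\diag(n-1,n-3,\dots,1-n)$ and $y=y_a$, where $y_ae_i=a_ie_{i+1}$ and $y_ae_n=0$. The partition of $y_a$ is the type of $a$, sorted.

\section{Proof of theorem \ref{thm:A}}

We begin with the expansion along one row. Let $\eta$ have length $i-1\le n-2$. The group $N'=N_{(\eta,z)}$ does not depend on $z\in Z_i$. For $x\in N'$ define $\langle x,z\rangle$ by
\[
(x-1)z\equiv\langle x,z\rangle v_i\bmod V_{i-1}.
\]
The map $x\mapsto\langle x,\cdot\rangle$ identifies $N_\eta\bs N'$ with the dual space of $Z_i$, and
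\begin{equation}\label{eq:rowchar}
\psi_{(\eta,z)}(x)=\psi_{(\eta,0)}(x)\,\psi(\langle x,z\rangle).
\end{equation}

\begin{lem}\label{lem:row}
For every automorphic function $\varphi$ we have $\varphi_\eta=\sum_{z\in Z_i}\varphi_{(\eta,z)}$. The series of absolute values converges uniformly on compact sets.
\end{lem}

\begin{proof}
The character $\psi_{(\eta,0)}$ of $[N']$ extends $\psi_\eta$. So $x\mapsto\varphi_\eta(xg)\psi_{(\eta,0)}^{-1}(x)$ is a smooth function on $N'(F)N_\eta(\BA)\bs N'(\BA)\cong(F\bs\BA)^{n-i}$. By \eqref{eq:rowchar} its Fourier coefficients are the numbers $\varphi_{(\eta,z)}(g)$. For $g$ in a compact set, these functions factor through a fixed real torus and each of their derivatives is uniformly bounded. Evaluating the Fourier series at $x=1$ proves the lemma.
\end{proof}

Iteration gives an expansion of $\varphi$ as a nested sum. To rearrange it we need the following estimate. For cusp forms one has the gauge estimates of \cite{JPSS79}. The degenerate terms need not decay along the roots with $a_i=0$, and they are controlled by our choice of $v_{i+1}$ at those steps.

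\begin{prop}\label{prop:conv}
If $\varphi$ has uniform moderate growth and $\Omega\subset G(\BA)$ is compact, then
\[
\sum_\xi\ \sup_{g\in\Omega}|\varphi_\xi(g)|<\infty,
\]
where the sum runs over all paths.
\end{prop}

\begin{proof}
For a place $\nu$, let $|\cdot|_\nu$ extend the standard absolute value on the corresponding completion of $\BQ$, and let $n_\nu$ be the local degree. Give $\bigwedge^iF_\nu^n$ the maximum norm at finite places and the Euclidean or Hermitian norm at infinite places. These norms are invariant under the standard maximal compact subgroup $K$ of $G(\BA)$. We consider only paths for which $\varphi_\xi$ is not zero on $\Omega$. All constants below are independent of $\xi$.

\emph{Coordinates for a path.} Put $c_1=1$. Put $c_{i+1}=a_ic_i$ if $a_i\ne0$, and $c_{i+1}=1$ if $a_i=0$. Define
\[
\Delta_i=(c_1v_1)\wedge\dots\wedge(c_iv_i),\qquad\Delta=(\Delta_1,\dots,\Delta_n).
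\]
The tuple $\Delta$ determines the flag, hence the $v_i$, hence the $c_i$. Together with the type of $a(\xi)$ it determines $\xi$. So the map $\xi\mapsto\Delta$ is at most $2^{n-1}$ to one.

Write $\gamma_\xi\in ktN(\BA)$ with $k\in K$ and $t=\diag(t_1,\dots,t_n)$. Then
\[
\|v_1\wedge\dots\wedge v_i\|_\nu=|t_1\cdots t_i|_\nu .
\]
Put $b_i=a_it_{i+1}/t_i\in\BA$ and $H_\nu=\max(1,|b_1|_\nu,\dots,|b_{n-1}|_\nu)$. We have $|c_1t_1|_\nu=1$. If $a_i\ne0$, then $c_{i+1}t_{i+1}=b_ic_it_i$. If $a_i=0$, then $v_{i+1}$ is a standard basis vector up to sign, so $|c_{i+1}t_{i+1}|_\nu\le1$. By induction $|c_it_i|_\nu\le H_\nu^{i-1}$, and therefore
\begin{equation}\label{eq:Delta}
\|\Delta_i\|_\nu\le H_\nu^{n^2}.
\end{equation}

Put $f(h)=W_{a(\xi)}(\varphi;t^{-1}h)$. By \eqref{eq:full}, $|\varphi_\xi(g)|=|f(k^{-1}g)|$, so we must bound $f$ on the compact set $K\Omega$. It satisfies
\begin{equation}\label{eq:f}
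f(xh)=\psi\Bigl(\sum_ib_ix_{i,i+1}\Bigr)f(h),\qquad x\in N(\BA).
\end{equation}

\emph{Finite places.} There is an open compact subgroup $K'\subset G(\BA_{\mathrm f})$ such that $\varphi$ is right invariant under $h^{-1}K'h$ for all $h\in K\Omega$. Since $f$ is not zero on $K\Omega$, the character in \eqref{eq:f} is trivial on $N(\BA_{\mathrm f})\cap K'$. Hence the finite parts of the $b_i$ lie in a fixed compact subset of $\BA_{\mathrm f}$.

So at the finite places $H_\nu$ is bounded by constants, almost all equal to $1$. By \eqref{eq:Delta}, $\Delta$ lies in a fixed lattice of the real vector space $\bigoplus_i\bigwedge^iF_\infty^n$. Put
\[
R=\max_{i,\ \nu\mid\infty}\|\Delta_i\|_\nu\ge1 .
\]

\emph{The height of $t$.} The coordinate of $v_1\wedge\dots\wedge v_i$ indexed by the pivots of $V_i$ is $\pm1$. Hence $|t_1\cdots t_i|_\nu\ge1$ at every place. It follows that $|t_j|_\nu^{\pm1}\le\prod_i|t_1\cdots t_i|_\nu$ for every $j$. By the product formula,
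\[
\prod_\nu|t_1\cdots t_i|_\nu^{n_\nu}=\prod_\nu\|\Delta_i\|_\nu^{n_\nu}\ll R^{[F:\BQ]} .
\]
So $\|t^{-1}\|$ is bounded by a constant times a fixed power of $R$. Since $[N]$ is compact and $\varphi$ has uniform moderate growth, there is $C'$, independent of $D$, such that
\begin{equation}\label{eq:growth}
|W_{a(\xi)}(D\varphi;t^{-1}h)|\ll_DR^{C'},\qquad h\in K\Omega .
\end{equation}

\emph{Infinite places.} Let $\nu\mid\infty$. Differentiate \eqref{eq:f} $M$ times along a unit vector $X$ in the $i$-th simple root space over $F_\nu$. For suitable $X$ this multiplies $f(h)$ by a number of modulus $\gg|b_i|_\nu^M$. On the other hand, it replaces $\varphi$ by $(\Ad(h^{-1})X)^M\varphi$. For $h\in K\Omega$, this is a combination with bounded coefficients of finitely many fixed derivatives $D\varphi$. Thus \eqref{eq:growth} gives $|f(h)|\ll_MH_\nu^{-M}R^{C'}$. By \eqref{eq:Delta},
\[
\sup_{g\in\Omega}|\varphi_\xi(g)|\ll_MR^{C'-M/n^2}.
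\]
For large $M$ the right-hand side is summable over the lattice.
\end{proof}

\begin{proof}[\bf Proof of theorem \ref{thm:A}]
Lemma~\ref{lem:row} and proposition~\ref{prop:conv} give $\varphi=\sum_\xi\varphi_\xi$. The series may be rearranged and integrated term by term over compact sets. By \eqref{eq:equiv}, the terms in the $U(F)$-orbit of $\xi$ add up to $\sum_{\delta\in U_\xi(F)\bs U(F)}\varphi_\xi(\delta g)$. Hence
\[
\CF_U(\varphi,\psi_y;g)=\sum_{\xi\bmod U(F)}\ \int_{U_\xi(F)\bs U(\BA)}\varphi_\xi(ug)\,\psi_y^{-1}(u)\,du .
\]
The same unfolding, applied to $\sum_\xi|\varphi_\xi|$, proves the assertion on convergence.

On the left, the integrand transforms under $U_\xi(\BA)$ by the character $\psi_\xi\psi_y^{-1}$. Integration over $[U_\xi]$ therefore gives the factor $1$ if $\xi$ is compatible, and $0$ otherwise. Proposition~\ref{prop:reps} and \eqref{eq:full} now give \eqref{eq:main}.
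\end{proof}

\section{Proof of theorem \ref{thm:B}}

For $U=U_{\mathbf d}$ we have
\begin{align*}
\lie u&=\{X:\deg Xv<\deg v-1\text{ for all }v\ne0\},\\
\lie u^\perp&=\{X:\deg Xv\le\deg v+1\text{ for all }v\ne0\}.
\end{align*}
It suffices to check these inequalities on any basis with distinct pivots, since such a basis contains a basis of each $E_k$. We use the basis made of $v_1,\dots,v_i$ and the standard basis vectors in $Z_i$.

\begin{proof}[\bf Proof of theorem \ref{thm:B}]
(i) As $A$ runs through $y+\lie u^\perp$, the vectors $(A-y)v_j$ with $j\le i$ take, independently, all values of degree at most $\deg v_j+1$. By \eqref{eq:proj}, condition (P1) is therefore equivalent to
\[
\deg\bigl(\xi_j-p_j(yv_j)\bigr)\le\deg v_j+1\qquad(j\le i).
\]

For (P2) we may assume that $\xi_i\ne0$. Let $k$ be its pivot. We claim that
\[
p_i(\lie u_i\xi_i)=\{z\in Z_i:\deg z<\deg\xi_i-1\}.
\]
The left-hand side is contained in the right-hand side by \eqref{eq:proj}. Conversely, given $z$ on the right, let $X$ send $e_k$ to $z$ and the other vectors of our basis to zero. Then $X\in\lie u$ and $XV_i=0$, so $X\in\lie u_i$. Also $X\xi_i=cz$ with $c\in F^\times$. This proves the claim, which shows that (P2) holds exactly when $\xi_i$ is narrow.

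(ii) The vectors $v_1,\dots,v_n$ have distinct pivots. So $\gamma_\xi^{-1}U\gamma_\xi$ is generated by the root subgroups at the positions $(i,j)$ with $\deg v_j-\deg v_i>1$. Its upper triangular part is $\gamma_\xi^{-1}U_\xi\gamma_\xi$ and its lower triangular part is $C_\xi$. Multiplication of these two subgroups is an isomorphism of varieties onto $\gamma_\xi^{-1}U\gamma_\xi$, and it respects the normalized Haar measures. We may therefore substitute $u=\gamma_\xi c\gamma_\xi^{-1}$ in \eqref{eq:main}.

(iii) All degrees are even, so narrow vectors are homogeneous. By induction the $v_j$ are homogeneous, and $p_i$ preserves the grading. Hence $p_i(yv_i)$ is zero or homogeneous of degree $\deg v_i+2$. In the second case, the inequality in (i) forces $\xi_i=p_i(yv_i)$. In the first case it says that $\deg\xi_i\le\deg v_i$.
\end{proof}

\begin{examp}
For the minimal orbit take $\mathbf d=(-1,0,\dots,0,1)$, and let $y$ send $e_1$ to $e_n$ and the other basis vectors to zero. Then
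\[
\xi_1\in e_n+\operatorname{span}(e_2,\dots,e_{n-1}),
\]
the later steps are unrestricted, and every $C_\xi$ is trivial. The sum over $\xi_1$ corresponds to the sum over $F^{n-2}$ in \cite[Theorem C]{AGKLP}.
\end{examp}

\section{Proof of theorems \ref{thm:C} and \ref{thm:D}}

\begin{proof}[\bf Proof of theorem \ref{thm:C}(i)]
For a partial path $\eta$ put
\[
\Phi_\eta(g)=\int_{[U_\eta]}\varphi_\eta(ug)\,\psi_y^{-1}(u)\,du .
\]
For the empty path this is $\CF_U(\varphi,\psi_y;g)$. For a full path it is $\varphi_\xi(g)$ if $\xi$ is compatible, and zero otherwise. It is therefore enough to prove the following for $\eta$ of length $i-1\le n-2$: we have $\Phi_\eta\equiv0$ if and only if $\Phi_{(\eta,z)}\equiv0$ for all reduced $z\in Z_i$.

Insert lemma~\ref{lem:row} into the definition of $\Phi_\eta$ and unfold the $U_\eta(F)$-orbits. This gives
\begin{equation}\label{eq:step}
\Phi_\eta(g)=\sum_{z\text{ reduced}}\ \int_{Q_z}\Phi_{(\eta,z)}(ug)\,\psi_y^{-1}(u)\,du,
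\end{equation}
where $Q_z=U_{(\eta,z)}(\BA)\bs U_\eta(\BA)$. The sum of the integrals of the absolute values is at most $\int_{[U_\eta]}\sum_{z\in Z_i}|\varphi_{(\eta,z)}(ug)|\,du$, which is finite. This proves one direction.

Suppose now that $\Phi_\eta\equiv0$, and fix $g$. Let $\mu_z$ be the image of the measure $\Phi_{(\eta,z)}(ug)\psi_y^{-1}(u)\,du$ under the continuous injection
\[
Q_z\to Z_i(\BA),\qquad u\mapsto u^{-1}z .
\]
Then $\mu=\sum_{z\text{ reduced}}\mu_z$ is a finite complex measure on $Z_i(\BA)$.

Let $x\in N'(\BA)$ and $u\in U_\eta(\BA)$. The element $u$ normalizes $N'(\BA)$ and is unitriangular on $V_i(\BA)$. Hence
\[
\psi_{(\eta,0)}(uxu^{-1})=\psi_{(\eta,0)}(x),\qquad\langle uxu^{-1},z\rangle=\langle x,u^{-1}z\rangle .
\]
By \eqref{eq:rowchar},
\[
\varphi_{(\eta,z)}(uxg)=\psi_{(\eta,0)}(x)\,\psi(\langle x,u^{-1}z\rangle)\,\varphi_{(\eta,z)}(ug).
\]
The same identity holds for $\Phi_{(\eta,z)}$, because $U_{(\eta,z)}$ fixes $z$. Replacing $g$ by $xg$ in \eqref{eq:step}, we obtain
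\[
\int_{Z_i(\BA)}\psi(\langle x,\zeta\rangle)\,d\mu(\zeta)=0\qquad\text{for all }x\in N'(\BA).
\]
Thus the Fourier transform of $\mu$ vanishes, and $\mu=0$.

The orbits $U_\eta(\BA)z$ are $\sigma$-compact. They are disjoint for distinct reduced $z$, by lemma~\ref{lem:section} over any completion of $F$. Hence each $\mu_z$ is zero. By injectivity, the continuous function $\Phi_{(\eta,z)}(ug)\psi_y^{-1}(u)$ has integral zero over every compact subset of $Q_z$. So it vanishes, and $u=1$ gives $\Phi_{(\eta,z)}(g)=0$.
\end{proof}

The remaining proofs need matrices for which $a(A)$ has a prescribed type. Let $I_1,\dots,I_\ell$ be a partition of $\{1,\dots,n\}$, numbered by increasing minima. Write $i^+$ for the successor of $i$ in its set, if there is one.

\begin{lem}\label{lem:type}
Let $G_j$ be the span of the $e_i$ with $i\in I_1\cup\dots\cup I_j$. Suppose that $A$ preserves each $G_j$. Suppose also that its matrix on $G_j/G_{j-1}$, in the basis $(e_i)_{i\in I_j}$, is strictly lower triangular with non-zero entries at all positions $(i^+,i)$. Then $a(A)$ has type $(|I_1|,\dots,|I_\ell|)$. Every $a$ of this type equals $a(tAt^{-1})$ for some diagonal $t\in\GL_n(F)$.
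\end{lem}

\begin{proof}
The first standard basis vector outside $G_{j-1}$ is $e_{\min I_j}$, and it is a cyclic vector for $A$ on $G_j/G_{j-1}$. By the description in the proof of lemma~\ref{lem:equiv}, the $A$-stable members of the flag of $\xi(A)$ are exactly the $G_j$. This gives the type. Conjugation by $t$ multiplies $a_j$ by $t_{w(j+1)}/t_{w(j)}$, and these ratios are arbitrary elements of $F^\times$.
\end{proof}

\begin{proof}[\bf Proof of theorem \ref{thm:C}(ii)]
Here $\lie u^\perp$ is the space of block upper triangular matrices. We first show that the type of $a(A)$ lies in $\Lambda(y)$ for each $A\in y+\lie u^\perp$. By the normal form, if $v$ has pivot $i$, then $Av\in E_{\beta(i)}$. If moreover $i\in S$, then $Av$ has pivot $\sigma(i)$.

Cut $\{1,\dots,n\}$ into consecutive intervals according to the type of $a(A)$. Let $I_j$ be the set of pivots $w(l)$ with $l$ in the $j$-th interval. At the first index $l$ of an interval, $w(l)$ is the least pivot not yet used. So $w(l)=\min I_j$, and the minima increase. At the last index $l$ of the interval, $V_l$ is $A$-stable and has the pivots $I_1\cup\dots\cup I_j$. This gives (b).

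Within an interval, $v_{l+1}$ is a multiple of $p_l(Av_l)$, so $w(l+1)\le\beta(w(l))$. Let $i<i'$ be consecutive in $I_j$. Take the first $l$ in the $j$-th interval with $w(l+1)>i$. Then $l+1$ lies in the same interval and $w(l)\le i$. Since $\beta$ is non-decreasing,
\[
i'\le w(l+1)\le\beta(w(l))\le\beta(i).
\]
This gives (a).

Suppose that $W_a(\varphi)\equiv0$ for all $a$ with type in $\Lambda(y)$. By part (i), proposition~\ref{prop:reps} and lemma~\ref{lem:equiv}, the coefficient attached to $tyt^{-1}$ vanishes for every diagonal $t\in\GL_n(F)$. Any $\tilde L(F)$-conjugate of $y$ is conjugate to some $tyt^{-1}$ under $\tilde L(F)\cap G(F)$. Its coefficient is thus a left translate of one that vanishes.

Conversely, let $I_1,\dots,I_\ell$ satisfy (a) and (b). Define
\[
Ae_i=e_{i^+}+e_{\sigma(i)},
\]
where undefined terms are omitted and a repeated term is counted once. By (b), lemma~\ref{lem:type} applies to $A$. By (a), we have $A\in y'+\lie u^\perp$ for some $y'$ that maps each block to the next. Moreover, $y'e_i=0$ for $i\notin S$, and $y'e_i$ has pivot $\sigma(i)$ for $i\in S$.

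Put $e_j'=e_j$ for $j\notin\sigma(S)$, and inductively $e'_{\sigma(i)}=y'e_i'$. Each $e_j'$ is homogeneous with pivot $j$. Also $y'e_i'=0$ for $i\notin S$, because $S$ meets each block in a terminal segment. So $y'$ is $\tilde L(F)$-conjugate to $y$.

Any $a$ of type $(|I_1|,\dots,|I_\ell|)$ equals $a(tAt^{-1})$ for some diagonal $t$. If the coefficient attached to $ty't^{-1}$ vanishes, then $W_a(\varphi)\equiv0$ by part (i) and proposition~\ref{prop:reps}.
\end{proof}

The exceptional partitions in theorem~\ref{thm:D} arise from the following lemma.

\begin{lem}\label{lem:split}
Let $1\le r\le\min(m,n-m)$, and let $\lambda=(\lambda_1,\dots,\lambda_\ell)$ be a non-exceptional partition of $n$ of rank at least $r$. There are integers $0\le k_i\le\lambda_i$ with sum $n-m$ such that at most $r$ indices satisfy $0<k_i<\lambda_i$, and the sum of the $k_i$ over these indices is at least $r$.
\end{lem}

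\begin{proof}
Let $J$ index the $\min(r,\ell)$ largest parts, and put $\kappa=\sum_{i\in J}(\lambda_i-1)$. Either $J$ consists of $r$ parts of size at least $2$, or $\kappa=n-\ell$. In both cases $\kappa\ge r$.

It suffices to subtract some of the parts outside $J$ from $n-m$ so that the remainder lies in $[r,\kappa]$. We then put $k_i=\lambda_i$ for the subtracted parts and $k_i=0$ for the other parts outside $J$, and we distribute the remainder over $J$ with $k_i\le\lambda_i-1$.

Subtract the parts outside $J$ one at a time. We start at $n-m\ge r$ and end at $\sum_{i\in J}\lambda_i-m\le\kappa$. So we meet $[r,\kappa]$ unless one step jumps over it. The size $d$ of such a step satisfies $d\ge\kappa-r+2\ge2$. Since then $|J|=r$ and $\kappa\ge r(d-1)$,
\[
d\ge\kappa-r+2\ge r(d-2)+2\ge d .
\]
Equality holds throughout. Thus all parts in $J$ equal $d$, we have $r=1$ or $d=2$, and the jump goes from $r-1+d$ to $r-1$.

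In this remaining case we choose the order of the steps. If $n-m\not\equiv r-1\bmod d$, subtract the parts of size $d$ first. If $n-m\equiv r-1\bmod d$, then $\lambda$ has a part smaller than $d$, since it is not exceptional. Subtract that part first, then those of size $d$, then the rest. In neither case does a step of size $d$ start from a number congruent to $r-1$, so no jump occurs.
\end{proof}

\begin{proof}[\bf Proof of theorem \ref{thm:D}]
(i) Let $\lambda$ be the given partition. Take $k_i$ as in lemma~\ref{lem:split} and put $m_i=\lambda_i-k_i$. Reorder the parts so that those with $0<m_i<k_i$ come first, then those with $m_i\ge k_i$, and last those with $m_i=0$.

Cut $\{1,\dots,m\}$ into consecutive intervals of lengths $m_i$, and $\{m+1,\dots,n\}$ into consecutive intervals of lengths $k_i$. Let $I_i$ be the union of the two $i$-th intervals. The minima of the $I_i$ increase.

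Let $A_0e_j=e_{j^+}$, with $A_0e_j=0$ if $j$ has no successor. The rank of the lower left block of $A_0$ is the number of $i$ with $0<k_i<\lambda_i$, so it is at most $r$. Let $T$ be the set of positions $(j',j)$ with $j\le m<j'$ such that $j\in I_i$ and $j'\in I_{i'}$ for some $i'\le i$. Call a position in $T$ \emph{free} if $j'\ne j^+$. Lemma~\ref{lem:type} applies to every matrix that differs from $A_0$ only at free positions.

The positions of $T$ that are not free lie in distinct columns. By rescaling columns, we see that generic free entries give the lower left block the generic rank of a matrix supported on $T$. By the Frobenius--K\"onig theorem, this rank is the least number of rows and columns that cover $T$. If a column belonging to $I_s$ is not used in a cover, then all rows belonging to $I_1,\dots,I_s$ must be. The generic rank is therefore
\[
\min_{0\le s\le\ell}\bigl(k_1+\dots+k_s+m_{s+1}+\dots+m_\ell\bigr).
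\]
With our ordering, the expression first increases in $s$, then weakly decreases, and then increases. Its minimum is attained at $s=0$ or at the last $s$ with $m_s>0$. The two values are $m$ and $\sum_{0<k_i<\lambda_i}k_i$, and both are at least $r$.

Changing one entry changes the rank by at most one. Hence some matrix $A$, differing from $A_0$ only at free positions, has a lower left block of rank exactly $r$.

Every $G(F)$-orbit with partition $\lambda$ contains $y_a$ for some $a$ of type $(|I_1|,\dots,|I_\ell|)$, because $\GL_n(F)$ is the product of $G(F)$ and the diagonal subgroup. So $W_a(\varphi)\not\equiv0$ for some such $a$, by theorem~\ref{thm:cited}(ii). Conjugating $A$ by a diagonal matrix, we may assume that $a(A)=a$. Let $y$ be the lower left block of $A$, extended by zero. Then $A\in y+\lie u_m^\perp$, and theorem~\ref{thm:C}(i) with proposition~\ref{prop:reps} gives $\CF_{U_m}(\varphi,\psi_y)\not\equiv0$.

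(ii) Let $[d^{\,n/d}]$ be exceptional. Take the representation in the discrete spectrum of $\GL_n(\BA)$ built from $n/d$ copies of a cuspidal representation of $\GL_d(\BA)$. Its wave-front set has the unique maximal partition $[d^{\,n/d}]$ by \cite{JL13}. If $W_a$ is non-zero on it, then the parts of the type of $a$ are at most $d$, by theorem~\ref{thm:cited}(i). They are also multiples of $d$, by the cuspidal support. So the type is $(d,\dots,d)$.

Choose a vector on which a neutral coefficient for $[d^{\,n/d}]$ is non-zero at the identity, and restrict it to $\SL_n(\BA)$. By theorem~\ref{thm:C}(ii), it remains to show that $(d,\dots,d)\notin\Lambda(y)$ for the normal form $y$ of rank $r$.

Here $S=\{m-r+1,\dots,m\}$ and $\sigma(i)=i+r$. Call a set $I_j$ \emph{mixed} if it meets both blocks. By (a), every mixed set contains an element of $\sigma(S)$. By (b) and the ordering of the minima, every element of $\sigma(S)$ lies in a mixed set. Suppose that all the sets have size $d$. If $r=1$, exactly one is mixed, so $d\nmid m$. If $d=2$, exactly $r$ are mixed, so $m-r$ is even. Either conclusion contradicts the assumption.
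\end{proof}

\section{Applications}

\subsection{Small representations of arbitrary rank}

Let $1\le r\le\min(m,n-m)$, and let $y$ be the normal form of rank $r$ for $U_m$, so that
\[
\psi_y(u)=\psi(u_{m-r+1,m+1}+\dots+u_{m,m+r}).
\]
Put $\varepsilon=(-1)^{r(r-1)/2}$, and let $\omega\in G(F)$ have the columns
\[
e_1,\dots,e_{m-r};\quad\varepsilon e_{m-r+1},e_{m+1},e_{m-r+2},e_{m+2},\dots,e_m,e_{m+r};\quad e_{m+r+1},\dots,e_n .
\]
Let $C$ be the product of the root subgroups at the positions
\[
(m-r+2j-1,\ m-r+2l),\qquad1\le l<j\le r .
\]
It is abelian of dimension $r(r-1)/2$.

\begin{cor}\label{cor:small}
Let $\varphi$ be an automorphic form such that every partition in $\WF(\varphi)$ has the form $[2^j1^{n-2j}]$ with $j\le k$. Then
\[
\CF_{U_m}(\varphi,\psi_y;g)=\sum_{\xi',\xi''}\ \int_{C(\BA)}W_a\bigl(\varphi;c\,\omega^{-1}\diag(\gamma_{\xi'},1_{2r},\gamma_{\xi''})^{-1}g\bigr)\,dc,
\]
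where
\[
a=\bigl(a(\xi'),0,\underbrace{\varepsilon,0,1,\dots,0,1}_{2r-1},0,a(\xi'')\bigr).
\]
The sum runs over the pairs of paths $\xi'$ for $\SL_{m-r}$ and $\xi''$ for $\SL_{n-m-r}$ that have at most $k-r$ non-zero steps in total, no two of them consecutive in the same path. If $m=r$ or $n-m=r$, the corresponding path and the zero next to it are omitted.
\end{cor}

\begin{proof}
By theorem~\ref{thm:cited}(i), only paths with at most $k$ non-zero steps, no two of them consecutive, contribute. We list them using theorem~\ref{thm:B}(iii).

As long as $V_i\subset E_{m-r}$, we have $yv_i=0$, and $\xi_i$ is any vector in $Z_i\cap E_m$. If $\xi_i\notin E_{m-r}$, then $yv_{i+1}\notin V_{i+1}$, and the next step is non-zero too. So the first $m-r-1$ steps form a path $\xi'$ in $E_{m-r}$, and the next step is zero.

The following vector is $e_{m-r+1}$. It forces the step $e_{m+1}$, which must be followed by a zero step. This pattern repeats until $V_{m+r}=E_{m+r}$. After the ensuing zero step, the remaining steps form an arbitrary path $\xi''$ in the last $n-m-r$ coordinates.

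For these paths $C_\xi=C$. The matrix $\gamma_\xi^{-1}y\gamma_\xi$ is lower triangular, so the character in theorem~\ref{thm:B}(ii) is trivial on $C(\BA)$. Finally, $\gamma_\xi$ agrees with $\diag(\gamma_{\xi'},1_{2r},\gamma_{\xi''})\,\omega$ up to the signs of its columns. Changing these signs and adjusting $a$ accordingly alters neither $N_\xi$ nor $\psi_\xi$, and hence does not alter the term.
\end{proof}

The cases $k=1$ and $k=2$ are those of \cite[Theorem B]{AGKLP}. For $r=k=2$ the integral here is one-dimensional, while the one given there has dimension $2m-3$. The freedom to choose such a representative is also noted in \cite{GGKPSb}.

\subsection{Example: the rank-2 coefficient of an arbitrary form on \texorpdfstring{$\SL_5$}{SL5}}

Let $n=5$ and $m=r=2$, so that $\psi_y(u)=\psi(u_{13}+u_{24})$. The first step is $\xi_1=e_3$. The second lies in $Fe_2$ or in $Fe_4+Fe_5$. Continuing with theorem~\ref{thm:B}(iii) gives the five families below. The parameter $x$ and each $*$ run through $F$, and each $\times$ runs through $F^\times$.
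\[
\begin{array}{l|c|c}
\text{columns of }\gamma_\xi&a(\xi)&\dim C_\xi\\\hline
e_1,\ e_3,\ e_2,\ e_4,\ -e_5&(1,*,1,*)&1\\
e_1,\ e_3,\ e_4,\ e_2,\ e_5&(1,\times,*,0)&2\\
e_1,\ e_3,\ e_4,\ e_5,\ -e_2&(1,\times,\times,*)&3\\
e_1,\ e_3,\ e_5+xe_4,\ e_2,\ -e_4&(1,\times,*,-1)&2\\
e_1,\ e_3,\ e_5+xe_4,\ e_4,\ e_2&(1,\times,\times,*)&3
\end{array}
\]
For a next-to-minimal form, only the term with $a=(1,0,1,0)$ in the first row survives. For a cusp form, only the terms in which every $a_i$ is non-zero can survive.

\appendix

\section{The growth condition}\label{app:growth}

Equation \eqref{eq:step} holds for every automorphic function. Iterating it gives a version of \eqref{eq:main} in which the sums and integrals are performed one step at a time. Absolute convergence does not hold in this generality.

\begin{prop}
For $F=\BQ$ and $n=3$ there is an automorphic function $\varphi$ with $\sum_\xi|\varphi_\xi(1)|=\infty$.
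\end{prop}

\begin{proof}
The automorphic functions invariant under $\SL_3(\hat\BZ)$ form the Fr\'echet space $C^\infty(X)$, where $X=\SL_3(\BZ)\bs\SL_3(\BR)$. For each rational flag with $V_1=E_1$, choose a path $\xi$ with this flag. Take its scalars $a_1,a_2$ to be non-zero integers so divisible that $\psi_\xi$ is trivial on $N_\xi(\BA_{\mathrm f})\cap\SL_3(\hat\BZ)$. Then $\varphi\mapsto\varphi_\xi(1)$ is integration against a nowhere vanishing density on the compact image of $N_\xi(\BR)$ in $X$.

Suppose that the series converges for every $\varphi$. Then these functionals are pointwise bounded. By the Banach--Steinhaus theorem they are equicontinuous, so their supports lie in one compact subset of $X$. Rational lines are dense among the lines of $\BR^2$, so this subset contains the image of $\diag(1,u)$ for every unipotent $u\in\SL_2(\BR)$. For
\[
u=\begin{pmatrix}0&t\\-t^{-1}&2\end{pmatrix},
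\]
the lattice $\BZ^3\diag(1,u)$ contains $(0,0,t)$. Letting $t\to0$ contradicts Mahler's compactness criterion.
\end{proof}

\end{document}
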